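\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large \bf Complete subvarieties of $A_g$ of $p$-rank one}

\bigskip\bigskip\noindent
Let $p$ be an odd prime and let $k$ be an algebraically closed field of characteristic $p$. Fix an integer $N\geq 3$ prime to $p$. Subvarieties are closed, reduced and irreducible.

\bigskip\noindent
{\it The moduli space $A_g$}. We write $A_g$ for the moduli scheme over $k$ of principally polarized abelian varieties of dimension $g$ with a symplectic level-$N$-structure, and $A_g^*$ for its minimal compactification. The $p$-rank of an abelian variety $A$ is the integer $f$ with $\# A[p](k)=p^f$. Let $V_f\subseteq A_g$ be the closed set where the $p$-rank is at most $f$. Put
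$$ d=\frac{g(g-1)}{2}\ .$$
Then $V_f$ has pure dimension $d+f$ by [Ko], [NO].

\bigskip\noindent
{\it Complete subvarieties}. By a theorem of van der Geer [G], a complete subvariety of $A_g$ has dimension at most $d$, in any characteristic. Oort [O2] conjectured that over $\C$ this bound is not attained for $g\geq 3$. Keel and Sadun [KS] proved the conjecture, and the exact maximum over $\C$ was later determined in [GMST]. These proofs use the curvature of the Hodge bundle and the Ax--Schanuel theorem, respectively.

\bigskip\noindent
In characteristic $p$ the bound is attained, because $V_0$ is complete [O1]. Keel and Sadun record in [KS], \S 7 that no other example was known. The counterpart of Oort's conjecture in characteristic $p$ is therefore a uniqueness problem: is $V_0$ the only complete subvariety of dimension $d$? The first place to look for another one is $V_1$, in which $V_0$ is a divisor. We settle this case for all $g\geq 4$.

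\bigskip\noindent
{\bf Uniqueness Theorem}. {\it For $g\geq 4$ the only complete subvariety of $V_1$ of dimension $g(g-1)/2$ is $V_0$.}

\bigskip\noindent
Thus the strict inequality of Keel and Sadun holds for complete subvarieties whose generic point has $p$-rank one. This falls short of a solution of the whole uniqueness problem, since subvarieties of dimension $d$ and generic $p$-rank at least two are not excluded. The uniqueness theorem is a case of a statement about Newton strata.

\bigskip\noindent
{\it Newton strata}. For a symmetric Newton polygon $\xi$ of height $2g$ let $W_\xi\subseteq A_g$ be the reduced closed subscheme where the Newton polygon lies on or above $\xi$. The $p$-rank of $\xi$ is the multiplicity of the slope $0$. The polygon is supersingular if all its slopes are $\frac12$.

\bigskip\noindent
{\bf Theorem}. {\it Suppose that $\xi$ has positive $p$-rank and is not the polygon with slopes $(0,\frac12,\dots,\frac12,1)$. Then every complete subvariety of codimension one in $W_\xi$ is contained in $V_0$.}

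\bigskip\noindent
{\it Remark}. The excluded polygon has $p$-rank one. It is the generic polygon of $V_1$ exactly when $g\leq 3$. This accounts for the hypothesis $g\geq 4$ above. Nothing is asserted about the excluded stratum.

\bigskip\noindent
{\it Question}. For $g\geq 4$, can a complete subvariety of dimension $d$ contain a point of $p$-rank at least two?

\bigskip\noindent
{\it The method}. One complete divisor of positive $p$-rank has infinitely many Hecke translates. A linear equivalence among them gives a nonconstant rational function which is regular along the boundary. This passage from many divisors to a function is the classical device of Darboux and Jouanolou [J]. In $p$-rank one, the Fourier--Jacobi coefficients of the function are Jacobi forms of weight zero on a Newton stratum of $A_{g-1}$, and we show that such forms vanish.

\bigskip\noindent
Vanishing of Fourier--Jacobi coefficients of small weight in characteristic $p$ was used by Weissauer [W] to show that $A_g$ has no regular one-forms for $g\geq 2$. There the Cartier operator reduces the problem to indices prime to $p$, where theta functions apply. We need all indices, and work with torsion sections instead. Their use to detect constant families is familiar from the theory of heights; compare [MB].

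\bigskip\noindent
{\it Results used}. The following known facts are needed for $k=\overline\F_p$.

\begin{enumerate}
\item[(I)] {\it Irreducibility} ([CO], [C1]). If $\xi$ is not supersingular, then $W_\xi$ is irreducible at every level prime to $p$, and its generic point has Newton polygon $\xi$.

\item[(II)] {\it Leaves}. Every principally quasi-polarized $p$-divisible group over $k$ is the $p$-divisible group of a principally polarized abelian variety [VW]. The central leaf of $z\in A_g(k)$ consists of the points whose quasi-polarized $p$-divisible group is isomorphic to that of $z$. The prime-to-$p$ Hecke orbit of any point is Zariski dense in its central leaf. This is the Hecke orbit theorem of Chai and Oort; see [C2], and [DH] for a proof for odd $p$. We use $p\neq 2$ only for this reference.

\item[(III)] {\it The boundary of torus rank one} ([FC], IV.5--6 and V.2). Let $g\geq 2$, and let $\overline A_g\to A_g^*$ be a smooth toroidal compactification. A boundary stratum of torus rank one is an abelian scheme $C\to A_{g-1}$, related to the universal abelian scheme by an isogeny of degree prime to $p$. The formal completion of $\overline A_g$ along $C$ has structure sheaf
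$$ \prod_{m\geq 0}{\cal L}^{m}\ ,$$
where the line bundle ${\cal L}$ on $C$ is symmetric, relatively ample and trivialized along the zero section. On this chart the universal abelian variety is a Mumford quotient $G/\Z$. Here $G$ is an extension by $\mathbb G_m$ of the universal abelian scheme pulled back from $A_{g-1}$.
\end{enumerate}

\noindent
Both projections of a prime-to-$p$ Hecke correspondence are finite \'etale. Hence the irreducible components of a Hecke translate of a subvariety $Z$ have the dimension of $Z$. They are complete if $Z$ is complete, and they lie in $W_\xi$ if $Z$ does. By Chevalley's theorem they are affine if $Z$ is affine.

\bigskip\noindent
{\it Proof of the theorem}. Suppose that $Z\subset W_\xi$ is complete of codimension one and is not contained in $V_0$. Spread $Z$ out over a finitely generated $\overline\F_p$-subalgebra of $k$. After shrinking the base we obtain a proper family whose fibers are geometrically irreducible of dimension $\dim Z$ and meet the complement of $V_0$. A reduced closed fiber is again a counterexample. So we may assume $k=\overline\F_p$.

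\bigskip\noindent
Put $W=W_\xi$, which is irreducible by (I). Let $X$ be the normalization of the closure of $W$ in $A_g^*$. It is a normal projective variety. Let $\partial X$ be the preimage of $A_g^*\setminus A_g$.

\bigskip\noindent
1) {\it Products}. Let $z\in A_g(k)$ have $p$-rank $e\geq 1$. Its quasi-polarized $p$-divisible group is the orthogonal product of an ordinary group of height $2e$ and a local-local group. The ordinary factor is unique up to isomorphism, since a principal quasi-polarization on it amounts to an isomorphism of the \'etale part with the dual of the multiplicative part. By (II) the local-local factor belongs to a point $b\in A_{g-e}(k)$.

\bigskip\noindent
Let $Q_z$ be the image of $A_1^e\times\{b\}$ under the finite morphism $A_1^e\times A_{g-e}\to A_g$. It is an affine subvariety of dimension $e$. Its dense open subset, where all $e$ elliptic curves are ordinary, lies in the central leaf of $z$. So (II) has two consequences:
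\begin{itemize}
\item[(i)] The closure of the Hecke orbit of $z$ contains $Q_z$.
\item[(ii)] The closure of the union of all Hecke translates of $Q_z$ contains $z$.
\end{itemize}

\bigskip\noindent
2) {\it Infinitely many complete divisors}. Consider the irreducible components of all prime-to-$p$ Hecke translates of $Z$. They are complete subvarieties of codimension one in $W$. If there were only finitely many, their union would be a complete closed set containing the Hecke orbit of a point $z\in Z(k)$ of positive $p$-rank. By (i) it would contain $Q_z$. This is impossible, since $Q_z$ is closed and affine of positive dimension.

\bigskip\noindent
A complete subvariety of $W$ is closed in $A_g^*$ and misses the boundary. Taking preimages, we find infinitely many distinct prime divisors $D_1,D_2,\dots$ on $X$ with
$$ D_i\cap\partial X=\emptyset\ .$$

\bigskip\noindent
3) {\it The class group}. We claim that $Cl(X)\otimes\Q$ has finite dimension. Choose an alteration $Y\to X$ with $Y$ smooth and projective [dJ]. Every prime divisor of $X$ is the image of a prime divisor of $Y$. Hence push-forward of cycles gives a surjection
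$$ Pic(Y)\otimes\Q\ \twoheadrightarrow\ Cl(X)\otimes\Q\ .$$
The group $Pic^0(Y)(\overline\F_p)$ is torsion, and the N\'eron--Severi group of $Y$ is finitely generated. This proves the claim.

\bigskip\noindent
Consequently some nonzero finite sum $\sum n_iD_i$ is the divisor of a rational function $h$. This function is nonconstant. As $X$ is normal, $h$ is regular at every point of $\partial X$. Let $P$ be the support of its polar divisor. It is closed in $X$ and disjoint from $\partial X$. We obtain a contradiction by showing that $h$ is constant. Let $f$ be the $p$-rank of $\xi$.

\bigskip\noindent
4) {\it The case $f\geq 2$}. Since $\partial X$ is projective, $h$ takes only finitely many values on it.

\bigskip\noindent
The points $z\in W(k)$ with Newton polygon $\xi$ are dense, and $Q_z\subseteq W$ for each of them. By (ii) there is a dense set of points $x\in W(k)$, each lying on an affine subvariety $Q\subseteq W$ of dimension $f$. Keep only those $x$ at which $W$ is normal and $h$ is regular. They are still dense, and we regard them as points of $X$.

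\bigskip\noindent
For such $x$ and $Q$ let $\overline Q\subseteq X$ be the closure of the strict transform of $Q$. Then $\overline Q\setminus\partial X$ is finite over $Q$, hence affine. In particular $\overline Q$ meets $\partial X$. The set $P\cap\overline Q$ is projective and lies in this affine variety, so it is finite. Thus $h$ is regular outside a finite set on the normalization of $\overline Q$, which is projective of dimension at least two. It follows that $h$ is constant there, and
$$ h(x)\ \in\ h(\partial X)\ .$$
So $h$ takes finitely many values on a dense set, and is constant.

\bigskip\noindent
5) {\it A boundary chart for $f=1$}. Remove the slopes $0$ and $1$ from $\xi$. This leaves a symmetric polygon $\eta$ of height $2g-2$ and $p$-rank zero. By assumption $\eta$ is not supersingular. So $W_\eta\subseteq A_{g-1}$ is irreducible. Let $B$ be its normalization, and let $C_B\to B$ be the pullback of the abelian scheme $C$ of (III).

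\bigskip\noindent
Choose an affine open $U\subseteq\overline A_g$ in which $U\cap C=Spec(R)$ is closed. We require that $Spec(R)$ meets the preimage of $W_\eta$ and that ${\cal L}$ has a generator $q$ on it. Completion gives a flat morphism
$$ Spec\, R[[q]]\ \longrightarrow\ \overline A_g\ .$$
It maps the locus $q\neq 0$ to $A_g$ and the locus $q=0$ to the boundary. Let $Spec(R')\subseteq Spec(R)$ be the preimage of $W_\eta$. The ring $R'$ is a domain. Since $C$ is smooth over $A_{g-1}$, the normalization $\tilde R$ of $R'$ is the coordinate ring of the corresponding open subset of $C_B$.

\bigskip\noindent
At a geometric point with $q\neq 0$, the $p$-divisible group of the Mumford quotient has a filtration with three graded pieces. They are $\mu_{p^\infty}$, the $p$-divisible group of the abelian part of $G$, and $\Q_p/\Z_p$. Hence the point maps to $W$ if and only if its image in $A_{g-1}$ lies in $W_\eta$. In other words, the preimage of $W$ has underlying space $Spec\, R'[[q]][q^{-1}]$. This preimage is flat over $W$, so its generic point maps to the generic point of $W$.

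\bigskip\noindent
The ring $\tilde R[[q]]$ is a normal domain containing $R'[[q]]$. By the universal property of normalization we get a dominant morphism
$$ \iota:\ Spec\,\tilde R[[q]]\ \longrightarrow\ X\ ,$$
which maps the locus $q=0$ into $\partial X$.

\bigskip\noindent
6) {\it Fourier--Jacobi expansion}. The closed set $\iota^{-1}(P)$ misses the locus $q=0$. Every maximal ideal of $\tilde R[[q]]$ contains $q$, so $\iota^{-1}(P)$ is empty. Therefore $\iota^*h\in\tilde R[[q]]$. These expansions are compatible with shrinking $U$ and with changing the generator $q$ of ${\cal L}$. They glue to a formal series
$$ \sum_{m\geq 0}\varphi_m\quad ,\quad \varphi_m\in H^0(C_B,{\cal L}^m)\ .$$
The variety $B$ is complete, because $W_\eta$ is closed in the $p$-rank zero locus of $A_{g-1}$. Hence $\varphi_0$ is a constant. Since $\iota$ is dominant, $h$ is constant as soon as $\varphi_m=0$ for all $m\geq 1$. This follows from the next result, applied with $n=g-1$ and ${\cal M}={\cal L}^m$, and completes the proof of the theorem. \hfill$\square$

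\bigskip\noindent
{\bf Vanishing Theorem}. {\it Let $k=\overline\F_p$. Let $\eta$ be a symmetric Newton polygon of height $2n$ and $p$-rank zero which is not supersingular, and let $B$ be the normalization of $W_\eta\subseteq A_n$. Let ${\cal A}\to B$ be an abelian scheme isogenous to the universal one. Then
$$ H^0({\cal A},{\cal M})=0 $$
for every symmetric, relatively ample line bundle ${\cal M}$ on ${\cal A}$ which is trivial along the zero section.}

\bigskip\noindent
{\it Remark}. The degree of ${\cal M}$ on the fibers may be divisible by $p$.

\bigskip\noindent
{\it Proof of the vanishing theorem}. Suppose $\varphi$ is a nonzero section. Fix $b\in B(k)$ such that $\varphi$ does not vanish identically on the fiber ${\cal A}_b$. Fix a prime $l$ dividing neither $pN$ nor the degree of the given isogeny. We show that $\varphi$ forces the monodromy orbits on ${\cal A}_b[l^\infty]$ to be bounded. The theorem of the cube gives
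$$ (*)\qquad\qquad [r]^*{\cal M}\ \cong\ {\cal M}^{r^2}\qquad\mbox{for all } r\geq 1\ .$$

\bigskip\noindent
a) {\it Translates of the section}. Let $\Omega\subseteq{\cal A}_b$ be the nonempty open set where $\varphi\neq 0$. The $l$-power torsion points are Zariski dense in ${\cal A}_b$. So for each $x\in{\cal A}_b(k)$ there is such a point $a$ with $x+a\in\Omega$. By quasi-compactness there are a power $r$ of $l$ and points $a_1,\dots,a_s\in{\cal A}_b[r]$ such that the sets $\Omega-a_i$ cover ${\cal A}_b$.

\bigskip\noindent
Let $B'\to B$ be a connected finite \'etale cover which trivializes ${\cal A}[r]$, and choose a point of $B'$ over $b$, again called $b$. The variety $B'$ is normal and complete. Put ${\cal A}'={\cal A}\times_BB'$, and let ${\cal N}$ be the pullback of ${\cal M}^{r^2}$ to ${\cal A}'$. Each $a_i$ extends to an $r$-torsion section of ${\cal A}'$. The translation $t_i$ by this section satisfies $[r]\circ t_i=[r]$. By $(*)$ we have $t_i^*{\cal N}\cong{\cal N}$, and we obtain sections
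$$ \psi_i\ =\ t_i^*\bigl(\varphi^{r^2}\bigr)\ \in\ H^0({\cal A}',{\cal N})\quad ,\quad 1\leq i\leq s\ .$$

\bigskip\noindent
b) {\it A finite map}. The $\psi_i$ have no common zero on ${\cal A}_b$. They define a morphism
$$ \pi=(\psi_1:\dots:\psi_s):\ {\cal A}_b\ \longrightarrow\ {\mathbb P}^{s-1}\ .$$
It is finite, because ${\cal N}$ is ample on ${\cal A}_b$. So there is an integer $c$ such that every fiber of $\pi$ has at most $c$ points.

\bigskip\noindent
c) {\it Invariance under monodromy}. Let $T$ be a connected component of ${\cal A}'[l^j]$, for any $j\geq 1$. It is finite \'etale over $B'$, hence a normal complete variety. The morphism $[l^j]$ maps $T$ into the zero section. By $(*)$ the restriction of ${\cal N}$ to $T$ is therefore a torsion line bundle.

\bigskip\noindent
A power of any section of this bundle is a regular function on $T$, hence a constant. So each $\psi_i$ either vanishes identically on $T$ or has no zero on $T$. At least one of them, say $\psi_{i_0}$, has no zero, because $T$ meets ${\cal A}_b$. The quotients $\psi_i/\psi_{i_0}$ are regular on $T$ and thus constant. This shows that $\pi$ is constant on $T\cap{\cal A}_b$.

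\bigskip\noindent
The sets $T\cap{\cal A}_b$ are precisely the orbits of $\pi_1(B',b)$ on ${\cal A}_b[l^j]$. By b) they have at most $c$ elements. Hence
$$ (**)\qquad\qquad \fbox{$\ \#\bigl(\pi_1(B,b)\cdot x\bigr)\ \leq\ c\cdot\deg(B'/B)\ $}\qquad\mbox{for all } x\in{\cal A}_b[l^\infty]\ .$$

\bigskip\noindent
d) {\it Large monodromy}. Apply (I) to $\eta$ at level $Nl^j$. It says that the $Sp_{2n}(\Z/l^j\Z)$-torsor of symplectic level-$l^j$-structures over $W_\eta$ is irreducible. Its pullback to $B$ is then connected. By the choice of $l$, the group scheme ${\cal A}[l^j]$ is isomorphic to the $l^j$-torsion of the universal abelian scheme. So $\pi_1(B,b)$ acts on ${\cal A}_b[l^j]$ through the full symplectic group. This group is transitive on the
$$ l^{2nj}-l^{2n(j-1)} $$
points of exact order $l^j$. For large $j$ this contradicts $(**)$. \hfill$\square$

\bigskip\noindent
{\it Proof of the uniqueness theorem}. Let $n\geq 2$. A symmetric Newton polygon of height $2n$ and $p$-rank zero has all slopes at least $\frac1n$, because its break points are integral. The lowest such polygon $\eta_n$ has the slopes $\frac1n$ and $\frac{n-1}{n}$, each with multiplicity $n$. It is not supersingular for $n\geq 3$. In particular $V_0=W_{\eta_g}$ is irreducible by (I), over $\overline\F_p$ and hence over $k$.

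\bigskip\noindent
Let $\xi$ be obtained from $\eta_{g-1}$ by adding the slopes $0$ and $1$ once each. Every symmetric polygon of height $2g$ and $p$-rank one lies on or above $\xi$. So does $\eta_g$, since
$$ \frac{x}{g}\ \geq\ \frac{x-1}{g-1}\qquad\mbox{for } 1\leq x\leq g\ .$$
Conversely, a polygon on or above $\xi$ has $p$-rank at most one. Thus $V_1=W_\xi$, and this variety has dimension $d+1$.

\bigskip\noindent
For $g\geq 4$ the slope $\frac1{g-1}$ of $\xi$ is different from $0$, $\frac12$ and $1$, so the theorem applies. A complete subvariety of $V_1$ of dimension $d$ is therefore contained in $V_0$. Since $V_0$ is irreducible of dimension $d$, the two coincide. \hfill$\square$

\newpage

\centerline{\bf References}

\bigskip\noindent
[C1] Chai C.-L., Monodromy of Hecke-invariant subvarieties, Pure Appl. Math. Q. 1 (2005), 291--303

\bigskip\noindent
[C2] Chai C.-L., Hecke orbits on Siegel modular varieties, in Geometric Methods in Algebra and Number Theory, Progr. Math. 235, Birkh\"auser (2005), 71--107

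\bigskip\noindent
[CO] Chai C.-L., Oort F., Monodromy and irreducibility of leaves, Ann. of Math. 173 (2011), 1359--1396

\bigskip\noindent
[DH] D'Addezio M., van Hoften P., Hecke orbits on Shimura varieties of Hodge type, arXiv:2205.10344

\bigskip\noindent
[dJ] de Jong A.J., Smoothness, semi-stability and alterations, Publ. Math. IH\'ES 83 (1996), 51--93

\bigskip\noindent
[FC] Faltings G., Chai C.-L., Degeneration of Abelian Varieties, Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 22, Springer (1990)

\bigskip\noindent
[G] van der Geer G., Cycles on the moduli space of abelian varieties, in Moduli of Curves and Abelian Varieties, Aspects Math. E33, Vieweg (1999), 65--89

\bigskip\noindent
[GMST] Grushevsky S., Mondello G., Salvati Manni R., Tsimerman J., Compact subvarieties of the moduli space of complex abelian varieties, arXiv:2404.06009

\bigskip\noindent
[J] Jouanolou J.-P., Hypersurfaces solutions d'une \'equation de Pfaff analytique, Math. Ann. 232 (1978), 239--245

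\bigskip\noindent
[Ko] Koblitz N., $p$-adic variation of the zeta-function over families of varieties defined over finite fields, Compositio Math. 31 (1975), 119--218

\bigskip\noindent
[KS] Keel S., Sadun L., Oort's conjecture for $A_g\otimes\C$, J. Amer. Math. Soc. 16 (2003), 887--900

\bigskip\noindent
[MB] Moret-Bailly L., Pinceaux de vari\'et\'es ab\'eliennes, Ast\'erisque 129 (1985)

\bigskip\noindent
[NO] Norman P., Oort F., Moduli of abelian varieties, Ann. of Math. 112 (1980), 413--439

\bigskip\noindent
[O1] Oort F., Subvarieties of moduli spaces, Invent. Math. 24 (1974), 95--119

\bigskip\noindent
[O2] Oort F., Complete subvarieties of moduli spaces, in Abelian Varieties (Egloffstein 1993), de Gruyter (1995), 225--235

\bigskip\noindent
[VW] Viehmann E., Wedhorn T., Ekedahl--Oort and Newton strata for Shimura varieties of PEL type, Math. Ann. 356 (2013), 1493--1550

\bigskip\noindent
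[W] Weissauer R., Siegel modular forms mod $p$, arXiv preprint (2008)

\end{document}
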